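\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title[Strong half-space theorem for the Allen--Cahn equation]
{The strong half-space theorem for the Allen--Cahn equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two non-constant entire solutions of the Allen--Cahn equation whose positive
phases are a positive distance apart are shown to be one-dimensional, in
any dimension. More generally, if the positive phase of one solution
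contains that of another, then the two have the same energy density at
infinity. When this density is finite, they also have the same blow-downs.
No stability or monotonicity is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the strong half-space theorem of Hoffman and Meeks \cite{HM}, two
disjoint, connected, properly immersed minimal surfaces in $\R^3$ are
parallel planes. This fails in $\R^n$ for $n\ge4$, where a catenoid can be
placed at a positive distance from a hyperplane. These two hypersurfaces do
not even have the same density at infinity. We show that neither phenomenon
occurs for the interfaces of the Allen--Cahn equation
\begin{equation}\label{eq:AC}
-\Delta u=u-u^3\qquad\text{in }\R^n.
\end{equation}

By a \emph{solution} we always mean a bounded entire solution of
\eqref{eq:AC}. Set $H(t)=\tanh(t/\sqrt2)$. A solution is \emph{planar} if
it has the form $H(x\cdot\omega-a)$ with $|\omega|=1$ and $a\in\R$. Hamel,
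Liu, Sicbaldi, Wang, and Wei \cite{HLSWW} proved two half-space theorems for
non-constant solutions. The weak one says that, for $n\le3$, a solution
whose zero set lies in a half-space is planar. The strong one says that, for
$n=2$, two strictly ordered solutions are planar. Lee \cite{Lee} recently
extended the weak theorem to all dimensions. Our first result replaces the
hyperplane in Lee's theorem by the interface of an arbitrary solution.

\begin{theorem}\label{thm:strong}
Let $n\ge2$, and let $u$ and $v$ be non-constant solutions with
\[
\dist\bigl(\{u>0\},\{v>0\}\bigr)>0.
\]
Then $u=H(x\cdot\omega-a)$ and $v=-H(x\cdot\omega-b)$ for a unit vector
$\omega$ and constants $b<a$. In particular, two non-constant solutions
whose zero sets are connected and a positive distance apart are planar.
\end{theorem}

For $n\ge8$, positive distance cannot be weakened to disjointness of the
closed phases. Indeed, the non-planar solutions of Pacard and Wei \cite{PW}
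come in strictly ordered families \cite{LWW}. Connectedness is needed in the
last assertion, as a periodic one-dimensional solution and its translates
show.

The next theorem describes what happens when the interfaces are allowed to
approach each other. Write
\[
F(u)=\frac{(1-u^2)^2}{4},\qquad
\mathcal E(u;\Omega)=\int_\Omega\Bigl(\frac{|\nabla u|^2}{2}+F(u)\Bigr)dx,
\]
and let $\Theta(u)=\lim_{R\to\infty}R^{1-n}\mathcal E(u;B_R)\in[0,\infty]$
be the energy density at infinity.

\begin{theorem}\label{thm:nested}
Let $n\ge2$, and let $u$ and $v$ be non-constant solutions with
$\{u>0\}\subset\{v>0\}$. Then
\[
\Theta(u)=\Theta(v).
\]
If this number is finite, then $u\le v$, and either $u$ and $v$ are
translates of one planar solution, or
\begin{equation}\label{eq:close}
\int_{B_R}\bigl(|\nabla u-\nabla v|^2+|F(u)-F(v)|\bigr)\,dx=o(R^{n-1})
\qquad\text{as }R\to\infty.
\end{equation}
\end{theorem}

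In both cases the blow-down varifolds of $u$ and $v$, in the sense of
Hutchinson and Tonegawa \cite{HT}, agree along every sequence of scales,
multiplicities included. These varifolds may be singular, and only one of
the two solutions needs to satisfy an energy bound a priori. For ordered
solutions, the energy bound is automatic.

\begin{corollary}\label{cor:ordered}
Let $n\ge2$, and let $u<v$ be non-constant solutions. Then
$\Theta(u)=\Theta(v)<\infty$. Either $u$ and $v$ are planar, or $n\ge8$ and
there is a stable solution $w$ such that \eqref{eq:close} holds for any two
of $u,v,w$.
\end{corollary}

For $n\le7$, this corollary also follows by inserting \cite{Lee} and the
classification of stable solutions \cite{OpenAI} into the argument of
\cite{HLSWW}. That route is closed for $n\ge8$, where stable solutions need
not be planar.

Theorem~\ref{thm:nested} also gives half-space theorems with curved
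boundaries. Let $U$ be the saddle-shaped solution of Cabr\'e and Terra
\cite{CT} in $\R^k\times\R^k$. It satisfies $\{U>0\}=\{(y,z):|y|>|z|\}$ and
$\Theta(U)<\infty$.

\begin{corollary}\label{cor:simons}
Let $k\ge2$, and let $u$ be a non-constant solution in $\R^{2k}$ with
$\{u=0\}\subset\{|y|\ge|z|\}$. After a possible change of sign, $u\le U$,
and \eqref{eq:close} holds with $v=U$. If $k\le3$, then $u=U$.
\end{corollary}

Solutions asymptotic to the Simons cone are studied in \cite{LWW,LL,LS}.
In Corollary~\ref{cor:simons}, the asymptotic behavior is a consequence of
confinement to one side of the cone.

These results come from the fact that, for $n\ge4$, the interface of a
solution cannot split at infinity into two weakly interacting parts
(Theorem~\ref{thm:split}). The same fact limits the distance between the
ends of a single solution.

\begin{theorem}\label{thm:ends}
Let $n\ge4$, and let $u$ be a non-constant solution with $\Theta(u)<\infty$.
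Suppose that, outside a ball, $\{u=0\}$ is the union of two unbounded sets
$Z_1$ and $Z_2$. Then
\[
\liminf_{x\in Z_1,\ |x|\to\infty}\frac{\dist(x,Z_2)}{\log|x|}\le\sqrt2.
\]
\end{theorem}

The constant $\sqrt2$ is attained by the catenoidal solutions of Agudelo,
del Pino, and Wei \cite{ADW}.

The proof in \cite{Lee} uses moving planes, and so it needs a flat barrier.
We work instead with the operator $\dv(T\nabla\,\cdot\,)$, where $T$ is the
stress-energy tensor of the solution. By Modica's inequality, $T$ is
nonnegative and its largest eigenvalue has multiplicity at least $n-1$. This
permits a doubling of variables, in the manner of Ishii and Lions \cite{IL},
with the penalty $\log|x-y|$. The model for this step is Neel's coupling of
Brownian motions on minimal surfaces \cite{Neel}; see also Colding and
Minicozzi \cite{CM}. We apply the resulting Theorem~\ref{thm:split} to the
level sets of $d=\artanh v-\artanh u$. An exact equation for $d$ and an
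inequality of Michael--Simon type \cite{MS} show that $d$ tends to its
infimum along almost all of the interface. If the infimum is zero, we obtain
\eqref{eq:close}. If it is positive, we use the sliding method \cite{BCN}.

Finally, Lee and Lee \cite{LL} showed that nested phases imply ordering when
both zero sets are asymptotic to a regular minimizing cone.
Lemma~\ref{lem:comparison} gives the version needed here. Its proof takes
the spectral point of view of Berestycki and Graham \cite{BG}.

\section{Preliminaries}\label{sec:prelim}

Solutions are real analytic. A non-constant solution satisfies $|u|<1$ and
changes sign, and $|u(x)|\to1$ as $\dist(x,\{u=0\})\to\infty$; see
\cite[Section~1 and Proposition~7]{HLSWW}. By the strong maximum principle,
it takes both signs near each of its zeros. A solution is \emph{stable} if
$\int(|\nabla\varphi|^2+F''(u)\varphi^2)\ge0$ for all
$\varphi\in C_c^\infty(\R^n)$. We use the following known results.

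\begin{theorem}[Modica \cite{Modica,Modica2}, Caffarelli--Garofalo--Seg\`ala
\cite{CGS}]\label{thm:modica}
A non-constant solution satisfies $|\nabla u|^2\le2F(u)$, with strict
inequality everywhere unless $u$ is planar. For each $y$, the function
$r^{1-n}\mathcal E(u;B_r(y))$ is non-decreasing in $r$, and hence is at most
$\Theta(u)$.
\end{theorem}

\begin{theorem}[Wang {\cite[Theorem~11.1]{Wang}}]\label{thm:wang}
A solution with the same energy density at infinity as a planar solution is
planar.
\end{theorem}

\begin{theorem}[Gui--Jin--Liu--Wang--Wei--Zhao {\cite[Theorem~1.1]{GJLWWZ}},
OpenAI \cite{OpenAI}]\label{thm:stable}
In every dimension, a stable solution $w$ satisfies $\Theta(w)<\infty$. If
$n\le7$, it is constant or planar.
\end{theorem}

Theorem~\ref{thm:stable} is taken from recent preprints. It is not used in
the proofs of Theorems~\ref{thm:nested} and \ref{thm:ends}, or for the first
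assertion of Corollary~\ref{cor:simons}.

Until the end of Section~\ref{sec:ordered}, we assume $n\ge4$ and write
$m=n-1$. For a non-constant solution $u$, set
\begin{gather*}
\alpha=\artanh u,\qquad s=1-u^2,\qquad d\nu=s^2\,dx,\\
e=\frac{|\nabla u|^2}{2}+F(u),\qquad
\xi=F(u)-\frac{|\nabla u|^2}{2}=\frac{s^2}{4}\bigl(1-2|\nabla\alpha|^2\bigr).
\end{gather*}
Then $\nabla u=s\nabla\alpha$, and
\begin{equation}\label{eq:alpha}
\Delta\alpha=-u\bigl(1-2|\nabla\alpha|^2\bigr),\qquad
|\nabla\alpha|^2\le\tfrac12,\qquad |\nabla\log s|\le\sqrt2.
\end{equation}
Interior elliptic estimates show that $D^2\alpha$ is bounded. The
stress-energy tensor
\[
T=eI-\nabla u\otimes\nabla u
\]
is divergence free. Its eigenvalues are $e$, repeated $m$ times, and $\xi$.
Thus $0\le T\le\frac12s^2I$, and $\tau=\tr T=me+\xi$ lies between
$ms^2/4$ and $ms^2/2$. We write $T(p,q)=Tp\cdot q$.

We call a set $E\subset\R^n$ \emph{negligible} (for $u$) if
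$\nu(E\cap B_R)=o(R^m)$ as $R\to\infty$. By \eqref{eq:alpha}, this property
is preserved when either $E$ or $u$ is translated.

For $0\le\rho<R\le\infty$, put
\[
r_\rho=\max\{|x|,\rho\},\qquad X=(r_\rho^{-m}-R^{-m})_+\,x,\qquad
\kappa=\frac{\xi+m(\partial_ru)^2}{|x|^m}\ge0.
\]
Let $\eta=\eta_{\rho,R}$ be the radial function with $\nabla\eta=-X$ that
tends to zero at infinity. Then
\begin{equation}\label{eq:eta}
|X|\le r_\rho^{1-m},\qquad 0\le\eta\le Cr_\rho^{2-m},\qquad
|X|^2\le2m\,r_\rho^{-m}\eta.
\end{equation}
For the last inequality, note that $j(t)=t^{1-m}-tR^{-m}$ satisfies
$|j'|\le mr^{-m}$ on $[r,R)$, so that $j(r)^2\le2mr^{-m}\int_r^Rj$.
A direct computation gives
\begin{equation}\label{eq:divTX}
\dv(TX)=\rho^{-m}\tau\one_{B_\rho}+\kappa\one_{B_R\setminus B_\rho}
-R^{-m}\tau\one_{B_R}\qquad(\rho>0).
\end{equation}
For $R<\infty$ and locally Lipschitz $h$, we obtain the weighted
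monotonicity formula
\begin{equation}\label{eq:mono}
\frac1{R^m}\int_{B_R}h\tau-\frac1{\rho^m}\int_{B_\rho}h\tau
=\int_{B_R\setminus B_\rho}h\kappa+\int T(\nabla h,X).
\end{equation}
It holds around any center. It also holds for $\rho=0$, with the second term
omitted. Taking $h=1$, we find that $\nu(B_R)\ge cR^m$ for $R\ge1$, and that
\begin{equation}\label{eq:xi}
\int_{\R^n}\xi|x|^{-m}\,dx<\infty\qquad\text{if }\Theta(u)<\infty.
\end{equation}

The next lemma adapts the covering argument of Michael and Simon \cite{MS}.

\begin{lemma}\label{lem:FK}
Every compactly supported Lipschitz function $\varphi$ satisfies
\[
\int\varphi^2\,d\nu\le C(n)\bigl(1+\nu(\{\varphi\ne0\})\bigr)^{2/m}
\int|\nabla\varphi|^2\,d\nu.
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$. Let $E$ be a bounded smooth
open set, and write $P(A)=\int_{A\cap\partial E}s^2\,d\mathcal H^m$. It is
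enough to prove
\begin{equation}\label{eq:iso}
\nu(E)\le C(1+\nu(E))^{1/m}P(\R^n).
\end{equation}
Indeed, for smooth $\varphi$ the lemma then follows from the coarea formula
for $\varphi^2$ and the Cauchy--Schwarz inequality. For general $\varphi$,
we mollify $(|\varphi|-\varepsilon)_+$.

Let $K=E\cap\{s\ge1/3\}$. By \eqref{eq:alpha},
\[
\dv(s^2u\nabla\alpha)=s^3|\nabla\alpha|^2-s^2u^2(1+2|\nabla\alpha|^2)
\le s^2\bigl(\tfrac32s-1\bigr).
\]
Integration over $E$ gives $\nu(E)\le2\nu(K)+2P(\R^n)$, so we only have to
estimate $\nu(K)$.

If $y\in K$, then $s\ge c$ in $B_1(y)$. When
$|E\cap B_1(y)|\le\frac12|B_1|$, the relative isoperimetric inequality gives
$\nu(E\cap B_1(y))\le CP(B_1(y))$. By a covering with bounded overlap, the
set of such points $y$ has $\nu$-measure at most $CP(\R^n)$.

For any other $y\in K$, the function $\theta(r)=r^{-m}\int_{E\cap B_r(y)}\tau$
satisfies $\theta(1)\ge c_0>0$. Choose $\ell=C(1+\nu(E))^{1/m}$ so that
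$\theta\le c_0/2$ on $[\ell,\infty)$, and put $\theta^*=\max_{r\ge1}\theta(r)$.
We integrate \eqref{eq:divTX} over $E$, with center $y$, with $R=\ell$, and
with $\rho\ge1$ such that $\theta(\rho)=\theta^*$. Since
$|X|\le m\int_\rho^\ell r^{-m}\one_{B_r(y)}\,dr$, this yields
\[
\frac{\theta^*}{2}\le m\int_1^\ell r^{-m}P(B_r(y))\,dr.
\]
Hence, for some $r\in[1,\ell]$,
\[
\nu(E\cap B_{5r}(y))\le C\theta^*r^m\le C\ell P(B_r(y)).
\]
The Vitali covering lemma now gives \eqref{eq:iso}.
\end{proof}

\section{Connectedness of the interface at infinity}\label{sec:split}

The following theorem is the core of the paper. It requires no energy bound.

\begin{theorem}\label{thm:split}
Let $n\ge4$, and let $u$ be a non-constant solution. Let
$f\in C^\infty(\R^n)$ have bounded gradient, and suppose that
\begin{equation}\label{eq:thin}
\int_{\{0<f<1\}}\bigl(|\nabla f|^2|x|^{2-m}+|x|^{-m}\bigr)\,d\nu<\infty.
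\end{equation}
Then one of the sets $\{f\le0\}$ and $\{f\ge1\}$ is negligible.
\end{theorem}

Note that \eqref{eq:thin} makes $\{0<f<1\}$ negligible. We first prove the
matrix inequality needed for the doubling of variables.

\begin{lemma}\label{lem:matrix}
Let $P=I-p\otimes p$, $Q=I-q\otimes q$, and $M=I-2z\otimes z$, where
$|p|,|q|\le1$ and $|z|=1$. There are $n\times n$ matrices $A$ and $B$ with
\[
AA^{t}=P,\qquad BB^{t}=Q,\qquad \tr\bigl((A-B)^{t}M(A-B)\bigr)\le0.
\]
\end{lemma}

\begin{proof}
Put $\tilde q=Mq$, $\tilde Q=MQM=I-\tilde q\otimes\tilde q$, and
$N=P^{1/2}\tilde Q^{1/2}$. Choose an orthogonal matrix $O$ such that
$\tr(NO)$ is the sum of the singular values of $N$. Let $A=P^{1/2}$ and
$B=M\tilde Q^{1/2}O$. The first two identities hold, and the trace in
question equals
\[
\tr(MP)+\tr(M\tilde Q)-2\tr(NO).
\]

Let $\Pi$ be a two-dimensional subspace containing $p$ and $\tilde q$. Then
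$N$ preserves $\Pi$ and is the identity on $\Pi^\perp$. On $\Pi$, the sum of
the singular values is at least the Hilbert--Schmidt norm. Therefore
\[
\tr(NO)\ge n-2+\sqrt{2-|p|^2-|q|^2+(p\cdot\tilde q)^2}.
\]
On the other hand, $(p\cdot z)^2+(\tilde q\cdot z)^2$ is at most the largest
eigenvalue of $p\otimes p+\tilde q\otimes\tilde q$. Hence
\[
\begin{aligned}
\tr(MP)+\tr(M\tilde Q)
&=2(n-2)-|p|^2-|q|^2+2(p\cdot z)^2+2(\tilde q\cdot z)^2\\
&\le2(n-2)+\sqrt{(|p|^2-|q|^2)^2+4(p\cdot\tilde q)^2}.
\end{aligned}
\]
The lemma follows because $(|p|^2-|q|^2)^2\le2-|p|^2-|q|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Suppose first that $u$ is planar, say $u=H(x_n-a)$. Let
$Q_R=ae_n+(-R,R)^n$, and let $\varphi_R$ be the $\nu$-mean of
$\varphi=\min\{f_+,1\}$ over $Q_R$. The density of $\nu$ is a decreasing
function of $|x_n-a|$. The one-dimensional Poincar\'e inequality in each
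variable and \eqref{eq:thin} therefore give
\[
\int_{Q_R}|\varphi-\varphi_R|^2\,d\nu
\le CR^2\int_{Q_R}|\nabla\varphi|^2\,d\nu=o(R^m).
\]
As $\varphi\in\{0,1\}$ off a negligible set, $\dist(\varphi_R,\{0,1\})\to0$.
By continuity in $R$, the mean $\varphi_R$ converges to $0$ or to $1$, and
the conclusion follows.

Now suppose that $u$ is not planar. By Theorem~\ref{thm:modica}, the operator
\[
\mathcal Lw=\dv(T\nabla w)=\tr(TD^2w)
\]
is uniformly elliptic on bounded sets. We replace $f$ by $6f$, so that
\[
\gamma(\rho):=\int_{\{0<f<6\}}
\bigl(|\nabla f|^2r_\rho^{2-m}+r_\rho^{-m}\bigr)\,d\nu\longrightarrow0
\qquad\text{as }\rho\to\infty.
\]
Assume that $\{f\le0\}$ is not negligible. We must show that $\{f\ge6\}$ is
negligible. Fix a regular value $t\in(2,3)$ of $f$, and set $\Omega=\{f>t\}$.

\medskip
\noindent\textbf{Claim 1.} If $w\in C(\overline\Omega)\cap C^2(\Omega)$ is
bounded and nonnegative, $\mathcal Lw=0$ in $\Omega$, and $w=0$ on
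$\partial\Omega$, then $w\equiv0$.

\begin{proof}
Otherwise, normalize $w$ so that $\sup w=1$. Fix $\delta>0$ with
$\delta\|\nabla f\|_\infty\le1/2$. Then $D=\{f<3/2\}$ has distance at least
$\delta$ from $\Omega$. For $\varepsilon>0$ and $x\in D$, define
\[
k(x)=\sup_{y\in\overline\Omega}
\Bigl(w(y)-\varepsilon\log\frac{|x-y|}{\delta}\Bigr)_+.
\]
This function is locally Lipschitz and locally semiconvex, and $0\le k\le1$.
It vanishes where $\dist(x,\Omega)\ge K:=\delta\exp(1/\varepsilon)$.
Moreover, $k\to1$ pointwise as $\varepsilon\to0$.

We first show that $\mathcal Lk\ge0$ in $D$ in the sense of distributions.
The singular part of $D^2k$ is nonnegative, so it suffices to consider a
point $x$ at which $k$ is twice differentiable. If $k(x)=0$, then
$D^2k(x)\ge0$. If $k(x)>0$, the supremum is attained at a point $y$ with
$w(y)>0$, and thus $y\in\Omega$. The function
\[
(x',y')\longmapsto k(x')-w(y')+\varepsilon\log|x'-y'|
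\]
has a minimum at $(x,y)$. Put $z=(x-y)/|x-y|$ and $M=I-2z\otimes z$. For all
$p,q\in\R^n$ we then have
\[
D^2k(x)(p,p)-D^2w(y)(q,q)\ge-\frac{\varepsilon}{|x-y|^2}\,M(p-q)\cdot(p-q).
\]
Since $|\nabla u|^2\le e$, Lemma~\ref{lem:matrix} applies to $P=T(x)/e(x)$
and $Q=T(y)/e(y)$. Let $p$ and $q$ be corresponding columns of $A$ and $B$,
and sum over the columns. This gives
\[
\frac{\mathcal Lk(x)}{e(x)}\ge\frac{\mathcal Lw(y)}{e(y)}=0.
\]

Let $0\le\zeta\le1$ be a smooth function of $f$ that equals $1$ on
$\{f\le0\}$ and $0$ on $\{f\ge1\}$. Set $h=\zeta^2k^2$, extended by zero.
Testing $\mathcal Lk\ge0$ with $k\zeta^2\eta_{\rho,R}$ gives
\[
\int k\zeta^2T(\nabla k,X)
\ge\int\eta\bigl(\zeta^2T(\nabla k,\nabla k)+2k\zeta T(\nabla k,\nabla\zeta)\bigr)
\ge-\int\eta\,T(\nabla\zeta,\nabla\zeta).
\]
By \eqref{eq:eta}, it follows that
\[
\int T(\nabla h,X)\ge-C\int_{\{0<f<1\}}
\bigl(|\nabla f|^2r_\rho^{2-m}+|\nabla f|\,r_\rho^{1-m}\bigr)\,d\nu
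\ge-C\gamma(\rho),
\]
where $C$ is independent of $\varepsilon$, $\rho$, and $R$. Thus
\eqref{eq:mono} yields
\[
\frac1{R^m}\int_{B_R}h\tau
\ge\frac1{\rho^m}\int_{B_\rho\cap\{f\le0\}}k^2\tau-C\gamma(\rho)
\qquad(R>\rho).
\]
Since $\{f\le0\}$ is not negligible, we can make the right side positive by
choosing first a suitable large $\rho$ and then a small $\varepsilon$. For
this $\varepsilon$, the set $\{h>0\}$ is not negligible.

However, if $h(x)>0$, then $f(x)<1$ and $\dist(x,\Omega)<K$. So there is
$x'\in B_K(x)$ with $f(x')=2$, and $B_\delta(x')\subset\{0<f<6\}$. Since
$\log s$ is Lipschitz,
\[
s(x)^2\le C(n,K,\delta)\,\nu\bigl(B_{K+\delta}(x)\cap\{0<f<6\}\bigr).
\]
Integrating in $x$, we obtain
\[
\nu(\{h>0\}\cap B_R)\le C\nu\bigl(\{0<f<6\}\cap B_{R+K+\delta}\bigr)=o(R^m),
\]
a contradiction.
\end{proof}

\noindent\textbf{Claim 2.} For every $\rho>0$, we have
$\rho^{-m}\int_{B_\rho\cap\{f\ge6\}}\tau\le C\gamma(\rho)$.

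\begin{proof}
Let $\varphi$ and $\chi$ be smooth functions of $f$ with values in $[0,1]$.
We take $\varphi=0$ on $\{f\le4\}$ and $\varphi=1$ on $\{f\ge5\}$. We take
$\chi=1$ on $\{4\le f\le5\}$ and $\chi=0$ outside $\{3<f<6\}$. Put
$q=\rho^{-m}\tau\one_{B_\rho\cap\{f\ge6\}}$. For $R>\rho$, solve in
$\Omega_R=\Omega\cap B_R$ the two problems
\[
\mathcal Lw_R=0,\quad w_R-\varphi\in H^1_0(\Omega_R);
\qquad\qquad
-\mathcal Lg=q,\quad g\in H^1_0(\Omega_R).
\]
We have $0\le w_R\le1$. By elliptic estimates up to the smooth boundary
$\partial\Omega$ and Claim~1, $w_R\to0$ locally uniformly as $R\to\infty$.
The weak formulations give
\begin{equation}\label{eq:flux}
\int_{\Omega_R}q(1-w_R)=\int_{\Omega_R}T\bigl(\nabla g,\nabla(\varphi-w_R)\bigr)
=\int_{\Omega_R}T(\nabla g,\nabla\varphi).
\end{equation}

Let $G=\eta_{\rho,\infty}>0$. By \eqref{eq:divTX}, $-\mathcal LG\ge q$, and
so $0\le g\le G$. Put $\psi=\chi G^{-1/2}$. Since $q\psi=0$, testing the
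equation for $g$ with $g\psi^2$ and using \eqref{eq:eta} gives
\[
\begin{aligned}
\int_{\Omega_R}\psi^2T(\nabla g,\nabla g)
&\le4\int_{\Omega_R}g^2T(\nabla\psi,\nabla\psi)\\
&\le C\int_{\{3<f<6\}}\Bigl(G|\nabla f|^2+\frac{|\nabla G|^2}{G}\Bigr)d\nu
\le C\gamma(\rho).
\end{aligned}
\]
We also have $\int G\,T(\nabla\varphi,\nabla\varphi)\le C\gamma(\rho)$, and
$\psi^2G=1$ on the support of $\nabla\varphi$. By the Cauchy--Schwarz
inequality, the right side of \eqref{eq:flux} is at most $C\gamma(\rho)$.
Now let $R\to\infty$.
\end{proof}

Since $\gamma(\rho)\to0$, Claim~2 shows that $\{f\ge6\}$ is negligible.
\end{proof}

\section{The distance between ordered solutions}\label{sec:ordered}

Let $u\le v$ be non-constant solutions. The notation of
Section~\ref{sec:prelim} continues to refer to $u$. In addition, set
\[
\beta=\artanh v,\qquad d=\beta-\alpha\ge0,\qquad
a=1-2|\nabla\alpha|^2,\qquad b=1-2|\nabla\beta|^2.
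\]
Then $a,b\in[0,1]$ and $|\nabla d|\le\sqrt2$. We have $\Delta d=ua-vb$ and
$a-4\nabla\alpha\cdot\nabla d=b+2|\nabla d|^2$. Since
$\nabla(s^2)=-4us^2\nabla\alpha$, we obtain the identity
\begin{equation}\label{eq:d}
\dv(s^2\nabla d)=s^2\bigl(2u|\nabla d|^2-(v-u)b\bigr).
\end{equation}
Because $\log\cosh$ is $1$-Lipschitz, we also have
\begin{equation}\label{eq:ratio}
\exp(-2d)\le\frac{1-u^2}{1-v^2}\le\exp(2d).
\end{equation}

\begin{proposition}\label{prop:limit}
Let $n\ge4$, and let $u\le v$ be non-constant solutions with
$\Theta(v)<\infty$. Put $d_*=\inf d$. Then $\Theta(u)<\infty$, and for every
$L>d_*$ the set $\{d\ge L\}$ is negligible for both $u$ and $v$. If $d_*=0$,
then \eqref{eq:close} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:ratio} and Theorem~\ref{thm:modica},
\begin{equation}\label{eq:weighted}
\int_{B_R}\exp(-4d)\,d\nu\le4\Theta(v)R^m\qquad(R>0).
\end{equation}
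Write $T=\frac12s^2I-S$, where $S=\xi I+\nabla u\otimes\nabla u$. For smooth
$h$, formula \eqref{eq:mono} with $\rho=0$ becomes
\begin{equation}\label{eq:mono2}
\frac1{R^m}\int_{B_R}h\tau
=\int_{B_R}h\kappa+\frac12\int\eta\dv(s^2\nabla h)-\int S(\nabla h,X).
\end{equation}

\medskip
\noindent\textbf{Claim 1.} For every $L<\infty$,
\begin{equation}\label{eq:budget}
\int_{\{d\le L\}}\Bigl(\kappa+|x|^{2-m}s^2\bigl(|\nabla d|^2+(v-u)b\bigr)\Bigr)dx
<\infty.
\end{equation}

\begin{proof}
Take $h=\exp(-12d)$ in \eqref{eq:mono2}. The left side is bounded by
\eqref{eq:weighted}. By \eqref{eq:d},
\[
\tfrac12\dv(s^2\nabla h)\ge hs^2\bigl(60|\nabla d|^2+6(v-u)b\bigr).
\]
We estimate the two parts of $S(\nabla h,X)=-12hS(\nabla d,X)$ using
\eqref{eq:eta}. Since $|\nabla u|\le s/\sqrt2$,
\[
12|\nabla u\cdot\nabla d|\,|\nabla u\cdot X|
\le12s|\nabla d|\sqrt{\eta\kappa}\le48\eta s^2|\nabla d|^2+\tfrac34\kappa.
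\]
Since $\xi=s^2a/4$ and $a\le b+2\sqrt2|\nabla d|$,
\[
12\xi|\nabla d|\,|X|\le\eta s^2|\nabla d|^2+C|x|^{-m}s^2\bigl(b+|\nabla d|^2\bigr).
\]
By \eqref{eq:ratio}, $hs^2b\le(1-v^2)^2b$. Thus $hs^2b|x|^{-m}$ is
integrable, by \eqref{eq:xi} for $v$. Altogether,
\[
\int_{B_R}h\Bigl(\frac\kappa4+\eta s^2\bigl(11|\nabla d|^2+6(v-u)b\bigr)\Bigr)
\le C+C\int_{B_R}h|\nabla d|^2|x|^{-m}\,d\nu.
\]
On $B_{R/2}$ we have $\eta\ge c|x|^{2-m}$. Hence, for a large fixed $R_1$,
the part of the last integral over $B_{R/2}\setminus B_{R_1}$ can be absorbed
on the left. The parts over $B_{R_1}$ and $B_R\setminus B_{R/2}$ are bounded
independently of $R$, the latter by \eqref{eq:weighted}. Letting $R\to\infty$
proves the claim.
\end{proof}

\noindent\textbf{Claim 2.} Every nonempty open interval in $(0,\infty)$
contains an interval $[L_1,L_2]$, with $L_1<L_2$, such that
\[
\int_{\{L_1<d<L_2\}}|x|^{-m}\,d\nu<\infty.
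\]

\begin{proof}
Take $h=\Phi(d)$ in \eqref{eq:mono2}, where $\Phi$ is smooth with compact
support in $[0,\infty)$. Since $0\le S\le s^2I$ and
$S(X,X)\le|x|^{2-m}\kappa$, we have
\[
|S(\nabla d,X)|\le|x|^{2-m}s^2|\nabla d|^2+\kappa.
\]
Together with \eqref{eq:d}, this shows that all integrands on the right of
\eqref{eq:mono2} are dominated by a multiple of the one in
\eqref{eq:budget}, uniformly in $R$. Hence $R^{-m}\int_{B_R}\Phi(d)\tau$
converges as $R\to\infty$. The limit is $\int\Phi\,d\lambda$ for a Radon
measure $\lambda$ on $[0,\infty)$.

Given $\varepsilon>0$, choose a nondegenerate compact subinterval $J$ of the
given interval with $\lambda(J)<\varepsilon$. Then
$\nu(\{d\in J\}\cap B_R)\le4\varepsilon R^m$ for all large $R$. Let $\chi$ be
a smooth function supported in $J$ and equal to $1$ on some interval
$[L_1,L_2]$. Put
\[
Y(R)=R^{-m}\int_{B_R}\chi(d)^2\,d\nu.
\]
Apply Lemma~\ref{lem:FK} to the product of $\chi(d)$ and a cutoff between
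$B_R$ and $B_{2R}$. For large $R$,
\[
Y(R)\le C(n)\varepsilon^{2/m}
\Bigl(Y(2R)+R^{2-m}\int_{B_{2R}}|\nabla(\chi(d))|^2\,d\nu\Bigr).
\]
Fix $\varepsilon$ so that $C(n)\varepsilon^{2/m}\le1/2$. The last term is
summable over $R=2^j$, $j\ge0$, by \eqref{eq:budget} and $m>2$. The function
$Y$ is bounded by \eqref{eq:weighted}. Summing the inequality therefore gives
$\sum_{j\ge0}Y(2^j)<\infty$, which proves the claim.
\end{proof}

\noindent\textbf{Claim 3.} If $L_1>d_*$, then $\{d<L_1\}$ is not negligible
for $u$.

\begin{proof}
The function $h=(\exp(-2d)-\exp(-2L_1))_+$ is bounded and not identically
zero. By \eqref{eq:d}, $\dv(s^2\nabla h)\ge0$ weakly. Consequently,
$\int|\nabla(h\zeta)|^2d\nu\le\int h^2|\nabla\zeta|^2d\nu$ for every cutoff
$\zeta$. If $\{h>0\}$ were negligible, Lemma~\ref{lem:FK} would give
\[
\int_{B_R}h^2\,d\nu\le o(1)\int_{B_{2R}}h^2\,d\nu\qquad\text{as }R\to\infty.
\]
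Then $\int_{B_R}h^2\,d\nu$ would grow faster than every power of $R$, whereas
it is at most $|B_R|$.
\end{proof}

Let $L>d_*$, and choose $[L_1,L_2]\subset(d_*,L)$ as in Claim~2. By Claims~1
and 2, Theorem~\ref{thm:split} applies to $f=(d-L_1)/(L_2-L_1)$. In view of
Claim~3, the set $\{d\ge L\}\subset\{f\ge1\}$ is negligible for $u$. Together
with \eqref{eq:weighted}, this gives $\Theta(u)<\infty$. We may now repeat the
argument for the pair $-v\le-u$, which has the same function $d$. Hence
$\{d\ge L\}$ is negligible for $v$ as well.

Finally, suppose that $d_*=0$, and write $\tilde s=1-v^2$. We have
$\nabla v-\nabla u=s\nabla d+(\tilde s-s)\nabla\beta$. By \eqref{eq:ratio},
\[
|\nabla u-\nabla v|^2+|F(u)-F(v)|
\le2s^2|\nabla d|^2\one_{\{d\le1\}}+C\min\{d,1\}(s^2+\tilde s^2).
\]
The integral over $B_R$ of the first term on the right is $O(R^{m-2})$, by
\eqref{eq:budget}. That of the second is $o(R^m)$, because $\{d\ge L\}$ is
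negligible for every $L>0$. This proves \eqref{eq:close}.
\end{proof}

\begin{proposition}\label{prop:slide}
Let $n\ge4$, and let $u$ and $v$ be non-constant solutions with
$\Theta(v)<\infty$. If
\[
\Lambda=\{z\in\R^n:u(\cdot+z)\le v\}
\]
has nonempty interior, then $u$ and $v$ are translates of one planar solution.
\end{proposition}

\begin{proof}
After translating $u$, we may assume $B_\delta\subset\Lambda$. Say that a
function $g$ has \emph{limit} $c$ if $\{|g-c|>\varepsilon\}$ is negligible
for $u$ for every $\varepsilon>0$. Such limits are unique, linear in $g$, and
unchanged when $g$ is translated.

For $z\in\Lambda$, let $d_z=\beta-\alpha(\cdot+z)$ and $D(z)=\inf d_z\ge0$.
By Proposition~\ref{prop:limit}, $\Theta(u)<\infty$ and $d_z$ has limit
$D(z)$. Hence $\alpha(\cdot+z)-\alpha=d_0-d_z$ has limit
\begin{equation}\label{eq:ell}
\ell(z)=D(0)-D(z)\qquad(z\in\Lambda).
\end{equation}
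Every vector is a finite sum of elements of $B_\delta$, so
$\alpha(\cdot+z)-\alpha$ has a limit $\ell(z)$ for every $z\in\R^n$. The map
$\ell$ is additive and satisfies $|\ell(z)|\le|z|$. It is therefore linear.

Suppose that $\ell=0$. Since $D^2\alpha$ is bounded, difference quotients
approximate $\nabla\alpha$ uniformly, and so $|\nabla\alpha|$ has limit $0$.
Then $\xi\ge s^2/8$ off a negligible set. This contradicts \eqref{eq:xi},
since $\nu(B_R)\ge cR^m$.

Thus $\Pi=\{\ell<D(0)\}$ is an open half-space, and it meets $B_\delta$. If
$z\in\Lambda\cap\Pi$, then $D(z)>0$ by \eqref{eq:ell}. As $\alpha$ is
Lipschitz, $z$ is an interior point of $\Lambda$. Since $\Lambda$ is closed
and $\Pi$ is connected, $\Pi\subset\Lambda$.

Choose $x_0$ with $v(x_0)<0$. Then $u<0$ on the half-space $x_0+\Pi$. By
\cite[Theorem~3]{HLSWW}, or by Lemma~\ref{lem:comparison} below, $u\le V$ for
some planar solution $V$. Translating $V$ adds an arbitrary constant to
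$\artanh V$, so we can arrange that $\inf(\artanh V-\alpha)=0$.
Proposition~\ref{prop:limit} then gives $\Theta(u)=\Theta(V)$, and $u$ is
planar by Theorem~\ref{thm:wang}. The same argument applies to $-v$, because
$v>0$ on $x_1-\Pi$ whenever $u(x_1)>0$. Finally, two ordered planar solutions
are translates of each other.
\end{proof}

The last paragraph also proves the theorem of \cite{Lee} without moving
planes.

\section{Proofs of the main theorems}\label{sec:main}

It remains to pass from nested phases to ordered solutions.

\begin{lemma}\label{lem:comparison}
Let $n\ge2$, and let $u$ and $v$ be non-constant solutions with
$\{u>0\}\subset\{v>0\}$. Then $u\le v$ under either of the following
assumptions:
\begin{itemize}
\item[(a)] $\Theta(u)$ or $\Theta(v)$ is finite;
\item[(b)] $\delta:=\dist(\{u>0\},\{v<0\})>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $u$ takes both signs near each zero, $\{v<0\}\subset\{u<0\}$. The
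hypotheses are thus invariant under $(u,v)\mapsto(-v,-u)$, and $\{u>v\}$ is
the disjoint union of the open sets $\{u>v>0\}$ and $\{0>u>v\}$. It suffices
to show that $D=\{u>v>0\}$ is empty. Suppose that it is not.

The function $w=(u-v)\one_D$ is Lipschitz and solves
$\Delta w=(u^2+uv+v^2-1)w$ in $D$. Since $\Delta v=(v^2-1)v$, the form
\[
Q(\varphi)=\int\bigl(|\nabla\varphi|^2+(v^2-1)\varphi^2\bigr)
\]
is nonnegative on Lipschitz functions in $H^1(\R^n)$ that vanish outside
$\{v>0\}$. For $0<\varepsilon<1$, let $\varphi=\exp(-\varepsilon|x|)w$.
Integration by parts gives
$Q(\varphi)+\int(u^2+uv)\varphi^2=\varepsilon^2\int\varphi^2$. Hence
\[
Q(\varphi)+\frac1\varepsilon\int u^2\varphi^2\le\varepsilon\int\varphi^2.
\]
Fix $R>0$ and $\chi\in C_c^\infty(B_R)$ with $\int\chi^2=1$ and
$\int|\nabla\chi|^2=C_0R^{-2}$, where $C_0=C_0(n)$. Then
\[
\int_{\R^n}Q\bigl(\chi(\cdot-y)\varphi\bigr)\,dy=Q(\varphi)+C_0R^{-2}\int\varphi^2.
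\]
So there are a point $y_\varepsilon$ and a multiple $\psi_\varepsilon$ of
$\chi(\cdot-y_\varepsilon)\varphi$ such that
\begin{equation}\label{eq:local}
\int\psi_\varepsilon^2=1,\qquad
Q(\psi_\varepsilon)+\frac1\varepsilon\int u^2\psi_\varepsilon^2
\le\varepsilon+C_0R^{-2}.
\end{equation}
Along a sequence $\varepsilon\to0$, the functions
$\psi_\varepsilon(\cdot+y_\varepsilon)$ converge in $L^2$ to some $\psi\ne0$.
We may also assume that $u(\cdot+y_\varepsilon)$ and $v(\cdot+y_\varepsilon)$
converge locally smoothly to solutions. By \eqref{eq:local}, and since $0<v<u$
in $D$, both limits vanish almost everywhere on $\{\psi\ne0\}$. By
analyticity, both vanish identically.

In case (a), Theorem~\ref{thm:modica} now gives
$\mathcal E(0;B_r)\le Cr^{n-1}$ for all $r$, which is false.

In case (b), $v$ is positive in the open $\delta$-neighborhood of $\{u>0\}$.
With $t=1+\delta/R$, the dilated function
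$\psi_\varepsilon(y_\varepsilon+(x-y_\varepsilon)/t)$ therefore vanishes
outside $\{v>0\}$. The form $Q$ is nonnegative on it, and $v\to0$ uniformly on
its support. Hence $\int|\nabla\psi_\varepsilon|^2\ge t^2-o(1)$. Comparing
with \eqref{eq:local}, we obtain $(1+\delta/R)^2\le1+C_0R^{-2}$. This is false
if $R$ was chosen large enough.
\end{proof}

In Theorems~\ref{thm:strong} and \ref{thm:nested} we may assume $n\ge4$.
Indeed, regarding $u$ and $v$ as functions of additional variables preserves
the hypotheses and multiplies $\Theta$ by a dimensional constant. The
conclusions for the extended functions imply those for $u$ and $v$.

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
There is nothing to prove if both densities are infinite. Otherwise $u\le v$
by Lemma~\ref{lem:comparison}. Passing to $(-v,-u)$ if necessary, we may
assume $\Theta(v)<\infty$. If $\inf d=0$, then Proposition~\ref{prop:limit}
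gives \eqref{eq:close}. If $\inf d>0$, then $u(\cdot+z)\le v$ for all small
$z$, because $\alpha$ is Lipschitz, and Proposition~\ref{prop:slide} applies.
In both cases $\Theta(u)=\Theta(v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
As in \cite[Corollary~2]{HLSWW}, we insert a stable solution between $u$ and
$v$. Minimize $\mathcal E(\,\cdot\,;B_R)$ among functions that lie between
$u$ and $v$ and equal $(u+v)/2$ on $\partial B_R$. Since both obstacles are
solutions, the minimizer solves \eqref{eq:AC} in $B_R$. By the strong maximum
principle it touches neither obstacle, so it is stable in $B_R$. Letting
$R\to\infty$ along a sequence gives a stable solution $w$ with $u\le w\le v$.
It is non-constant, since $u$ and $v$ change sign.

By Theorems~\ref{thm:stable} and \ref{thm:nested},
$\Theta(u)=\Theta(w)=\Theta(v)<\infty$. If one of the three solutions is
planar, then all are, by Theorem~\ref{thm:wang}. Otherwise $n\ge8$ by
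Theorem~\ref{thm:stable}, and Theorem~\ref{thm:nested} gives \eqref{eq:close}
for each pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For small $z$, the sets $\{u(\cdot+z)>0\}$ and $\{v>0\}$ are a positive
distance apart. In particular, $v<0$ on the first of them.
Lemma~\ref{lem:comparison}(b) gives $u(\cdot+z)\le-v$. Also $u\not\equiv-v$,
because the closures of the two phases of $u$ meet. Thus $u<-v$, and
$\Theta(v)<\infty$ by Corollary~\ref{cor:ordered}.
Proposition~\ref{prop:slide}, applied to $u$ and $-v$, proves the first
assertion.

Now suppose that the zero sets are connected and at distance $\delta>0$.
After changing signs, we may assume that $v<0$ on $\{u=0\}$ and $u<0$ on
$\{v=0\}$. Then $\{u>0\}\cap\{v>0\}$ is a proper subset of $\R^n$ that is both
open and closed, so it is empty. Every segment from $\{u>0\}$ to $\{v>0\}$
therefore meets both zero sets and has length at least $\delta$. The first
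assertion now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simons}]
The set $\{|y|<|z|\}$ is connected, so we may assume that $u<0$ there. Then
$\{u>0\}\subset\{U>0\}$. Since $U$ is not planar, Theorem~\ref{thm:nested}
gives $u\le U$ and \eqref{eq:close}. If $u\not\equiv U$, then $u<U$, and
Corollary~\ref{cor:ordered} forces $2k\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Suppose that the lower limit exceeds $2c$ for some $c>1/\sqrt2$. Put
$Z=\{u=0\}$. Let $f$ be a mollification, at unit scale, of
\[
\dist(x,Z_1)-c\log(2+|x|),
\]
and let $N=\{0<f<1\}$. The triangle inequality gives
$\dist(x,Z)\ge c\log(2+|x|)-C$ on $N$. Off $Z$ we have
$\Delta(1-|u|)=|u|(1+|u|)(1-|u|)$, and $|u|\to1$ far from $Z$. Comparison with
radial solutions therefore gives $s\le C_\mu\exp(-\mu\dist(x,Z))$ for every
$\mu<\sqrt2$. Hence, for some $\varepsilon>0$,
\[
s^2\le C(2+|x|)^{-2-\varepsilon}\qquad\text{on }N.
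\]
Each unit ball centered on $Z$ carries a definite amount of energy. By
Theorem~\ref{thm:modica}, $Z\cap B_r(y)$ can be covered by $Cr^m$ unit balls
for $r\ge1$. Every $x\in N$ lies within distance $C\log(2+|x|)$ of $Z$, so
\[
|N\cap B_r(y)|\le Cr^m\log^{2n}(2+|y|+r)\qquad(y\in\R^n,\ r\ge1).
\]
These two bounds imply \eqref{eq:thin} and $\int_N|x|^{2-m}d\nu<\infty$. By
Theorem~\ref{thm:split}, one of the functions
\[
h_2=\min\{f_+,1\},\qquad h_1=1-h_2
\]
vanishes off a negligible set.

On the other hand, let $i\in\{1,2\}$ and take $y\in Z_i$ with $|y|$ large.
Then $h_i=1$ on $B_1(y)$. Formula \eqref{eq:mono} centered at $y$ gives, for
$R>1$,
\[
\frac1{R^m}\int_{B_R(y)}h_i\tau\ge c_0-C\int_N\max\{1,|x-y|\}^{1-m}\,d\nu(x),
\]
where $c_0>0$ depends only on $n$. By the two bounds above, the part of the
last integral over $B_{|y|/2}(y)$ is at most $C/|y|$. Outside this ball,
$|x-y|^{1-m}\le C|y|^{-1}|x|^{2-m}$, so the remaining part is also at most
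$C/|y|$. For large $|y|$ the right side is therefore positive. Thus neither
$\{h_1>0\}$ nor $\{h_2>0\}$ is negligible, a contradiction.
\end{proof}

\end{document}
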